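# The McCuaig–Ota conjecture for regular graphs and for graphs of minimum degree seven

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vertex set $W$ of a 3-connected graph $G$ is *contractible* if $G[W]$ is connected and $G-W$ is 2-connected. McCuaig and Ota conjectured in 1994 that, for every $k$, every sufficiently large 3-connected graph has a contractible set of exactly $k$ vertices. We prove this, for every $k$, for all regular graphs (in particular cubic graphs), for all graphs of minimum degree at least 7, and for planar graphs of minimum degree 5. It was previously known for $k\le 5$, and for minimum degree at least about $2k/3$.

## 1. Introduction

All graphs are finite and simple.

**Conjecture (McCuaig and Ota [8]).** For every $k$, every sufficiently large 3-connected graph has a contractible set of exactly $k$ vertices.

### Previous results

The best results known to me are the following.

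- The conjecture holds for $k=2$ (Tutte [10]), $k=3$ (McCuaig and Ota [8]), $k=4$ (Kriesell [5]) and $k=5$ (Vlasova [11]). Kriesell [7] had earlier proved the case $k=5$ for cubic graphs.
- For $k\ge5$ it holds for graphs with minimum degree $\delta(G)\ge\lfloor(2k+1)/3\rfloor+2$ (Karol [3]).
- It holds if $W$ is not required to be connected (Kriesell [6]).
- For $k\geq 5$ it holds if $|W|=k$ is relaxed to $k\le |W|\le 2k-4$ (Karpov [4]).

These results leave every $k\ge6$ open even for cubic graphs. For any fixed minimum degree, they give the exact statement for only finitely many $k$.

### New results

Put $n_k=(40k^32^k)^{18k}$.

**Theorem 1.** Let $G$ be a 3-connected graph that

1. is regular, or
2. has minimum degree at least 7, or
3. is planar with minimum degree 5.

If $G$ has at least $n_k$ vertices or has diameter at least $18k$, then $G$ has a contractible set of exactly $k$ vertices.

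This settles the cubic case of the conjecture, where the diameter condition shows that $2^{18k+1}$ vertices suffice. For large graphs, it also replaces Karol's linear degree bound by an absolute constant. I do not prove the full conjecture: non-regular graphs of minimum degree at most 6 remain open in general.

The proof uses a structure theorem that holds for all 3-connected graphs. A *$k$-bowtie with centre $s$* is a pair $(U_1,U_2)$ of vertex sets, each of size at least $k$, such that

- $U_1\cup U_2$ is contractible,
- $U_1\cap U_2=\{s\}$, and
- no edge joins $U_1-s$ to $U_2-s$.

**Theorem 2.** Let $k\ge2$. Every 3-connected graph with at least $n_k$ vertices, or with diameter at least $18k$, has a contractible set of size $k$ or a $k$-bowtie.

### The method

The method resembles the idea of Costalonga's splitter theorem [2]. When single contractible elements run out, he admits larger contractible units, called filaments. Each unit costs at most two in rank, so he obtains about half as many units as the rank. He also keeps the units mutually independent, in a "free family".

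We work with vertex sets. Our units are single vertices and paths of degree-2 vertices. A graphic filament is a triangle of degree-3 vertices, so it is a single vertex followed by such a path. Our paths can be arbitrarily long, but we show that a unit costs at most two vertices *on average*. A bowtie lets us combine two chains of units freely, and Schnirelmann's pigeonhole argument for sets of density $1/2$ then gives the exact size. No theorem of [2] is needed.

## 2. Preliminaries

Throughout, $G$ is 3-connected and $k\ge2$; the case $k=1$ is trivial. We often identify a subgraph with its vertex set. We write $N_H(X)$ for the set of neighbours of $X$ in $H-X$.

A *$K$-ear* is a path with distinct ends in $K$, at least one inner vertex, and no inner vertex in $K$. We use the following standard consequence of Menger's theorem.

> If $K$ is a 2-connected subgraph of $H$, then $H$ is 2-connected if and only if every vertex of $H-K$ lies on a $K$-ear in $H$.

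Let $H$ be 2-connected. A vertex $x$ is *removable* in $H$ if $H-x$ is 2-connected. A *thread* of $H$ is a path, possibly a single vertex, all of whose vertices have degree 2 in $H$. Every thread below misses a 2-connected subgraph of $H$. Hence exactly two edges leave it, and they lead to distinct vertices.

**Lemma 3.**

(a) If $K$ is a 2-connected subgraph of $G$, then every component of $G-K$ is contractible.

(b) If $U$ is contractible, $s\in U$, and $X$ is a union of components of $G[U-s]$, then $X\cup\{s\}$ is contractible. In particular, both sets of a bowtie are contractible.

(c) Let $(U_1,U_2)$ be a bowtie with centre $s$. If $W_i$ is contractible and $s\in W_i\subseteq U_i$ for $i=1,2$, then $W_1\cup W_2$ is contractible.

(d) Let $K$ be a 2-connected subgraph of $G$, let $Q$ be a path in $G-K$, and let $s\in Q$. Suppose that both parts of $Q-s$ have at least $k-1$ vertices and that $s$ separates them in $G-K$. Then $G$ has a $k$-bowtie.

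*Proof.* (a) The interior of a $K$-ear lies in a single component of $G-K$. So deleting one component leaves an ear through every vertex of the other components.

(b) Apply the same argument in the 2-connected graph $G-s$, with $K=G-U$.

(c) Put $K=G-(U_1\cup U_2)$. Each $v\in U_i\setminus W_i$ lies on a $K$-ear in $G-W_i$. The interior of this ear avoids $s$, so it lies in $U_i-s$ and avoids $W_{3-i}$. Thus $G-(W_1\cup W_2)$ is 2-connected. The set $W_1\cup W_2$ is connected because both parts contain $s$.

(d) The component $U$ of $G-K$ containing $Q$ is contractible by (a). Divide the components of $G[U-s]$ into two groups, each containing one part of $Q-s$, and add $s$ to both groups. ∎

The next lemma says how a contractible set can grow. It refines a lemma of Kriesell [5, Lemma 3] and is related to nonseparating ear decompositions [1].

**Lemma 4.** Let $W\subsetneq U$ be contractible sets. Put $H=G-W$ and $R=U\setminus W$. Then at least one of the following holds.

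**(T)** $R$ contains a thread $P$ of $H$ such that $H-P$ is 2-connected.

**(S)** There is a set $F\subseteq R$ such that

- $F$ contains a neighbour of $W$;
- every vertex of $F$ is removable in $H$ and has degree at least 3 in $H$;
- $N_H(F)\cap R$ has at most two vertices, called the *tips*, and each tip has a neighbour in $H-F$.

*Proof.* Assume that (T) fails. Then every removable vertex in $R$ has degree at least 3 in $H$. If all vertices of $R$ are removable, take $F=R$. So assume that some vertex of $R$ is not removable. Put $K=G-U$.

*Claim.* If $B$ is a 2-connected induced subgraph of $H$ with $K\subseteq B\ne H$, then $H-B$ contains a removable vertex.

We may assume that $B$ is maximal with these properties. Take a shortest $B$-ear $up_1\dots p_tv$. By maximality, $V(H-B)=\{p_1,\dots,p_t\}$. If $t\ge2$, any further edge at some $p_i$ would give a shorter ear, so $p_1\dots p_t$ would satisfy (T). Hence $t=1$, which proves the claim.

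Since $H$ is 2-connected and $|K|\ge3$, every nonempty $X\subseteq R$ has $|N_H(X)|\ge2$. Call $X$ a *fragment* if equality holds. The function $X\mapsto|N_H(X)|$ is submodular, so a nonempty intersection of two fragments is a fragment.

For a non-removable $x\in R$, let $B_x$ be the block of $H-x$ containing $K$. Each component of $H-x-B_x$ has exactly one neighbour in $B_x$, so it is a fragment. By the claim, one of these components contains a removable vertex. We can therefore choose a smallest fragment $F$ that contains a removable vertex, say $v$.

Suppose that some $x\in F$ is not removable.

- If $v\notin B_x$, intersect $F$ with the component of $H-x-B_x$ containing $v$. This is a smaller fragment containing $v$, a contradiction.
- If $v\in B_x$, then a $K$-ear through $v$ in $B_x$ contains both vertices of $N_H(F)$. So $N_H(F)\subseteq B_x$. A $B_x$-ear through a vertex outside $F\cup B_x$ would then avoid $F$, and would enlarge the block $B_x$ of $H-x$. Hence $V(H-B_x)\subseteq F$. A component of $H-x-B_x$ containing a removable vertex again contradicts the choice of $F$.

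So every vertex of $F$ is removable. Since $G$ is 3-connected, $F$ contains a neighbour of $W$. Finally, if a tip $y$ had all its $H$-neighbours in $F$, then $F\cup\{y\}\subseteq R$ would have at most one neighbour in $H$, which is impossible. ∎

In case (T), every vertex of $P$ has a neighbour in $W$, so $W\cup P$ is contractible. We call this a *thread step*. In case (S), $W\cup\{x\}$ is contractible for every neighbour $x\in F$ of $W$. We call this a *vertex step*.

## 3. Chains of density one half

**Proposition 5.** Let $G$ belong to one of the three classes in Theorem 1. Let $U$ be contractible and let $s\in U$. Then there is a chain of contractible sets
$$\{s\}=W_0\subsetneq W_1\subsetneq\dots\subsetneq W_m=U$$
with $|W_i|\le 2i+1$ for all $i$. Unless $G$ is cubic and $s$ has at least two neighbours in $U$, the chain also satisfies $|W_i|\le2i$ for all $i\ge1$.

*Proof.* We build the chain using Lemma 4. Put $f_i=2i+1-|W_i|$. Then $f_0=0$, and a step that adds $t$ vertices changes $f$ by $2-t$. The two required bounds are $f_i\ge0$ and $f_i\ge1$.

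### Regular graphs

Let $G$ be $d$-regular, and take arbitrary steps. Let $\partial(X)$ be the number of edges leaving $X$. A vertex step increases $\partial$ by at most $d-2$. A thread step with $t$ vertices changes $\partial$ by
$$2-t(d-2)=(d-2)(2-t)-2(d-3).$$
If $\tau_i$ of the first $i$ steps are thread steps, it follows that
$$3\le\partial(W_i)\le d+(d-2)f_i-2(d-3)\tau_i. \tag{1}$$

Suppose $d\ge4$ and $i\ge1$. If $\tau_i=0$, then $f_i=i\geq 1$. Otherwise (1) gives $(d-2)f_i\ge d-3>0$, so again $f_i\ge1$.

Suppose $d=3$. Then (1) gives $f_i\ge\partial(W_i)-3\ge0$. If $s$ has only one neighbour in $U$ and $i\ge1$, then $\partial(W_i)=\partial(W_i-s)+1\ge4$, so $f_i\ge1$.

### A potential for the other two classes

We use degree weights, in the spirit of the Caro–Wei bound.

| class | $\varphi(2)$ | $\varphi(3)$ | $\varphi(4)$ | $\varphi(5)$ | $\varphi(d)$, $d\ge6$ |
|---|---|---|---|---|---|
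| $\delta\ge7$ | 6 | 4 | 2 | 1 | 0 |
| planar, $\delta=5$ | 6 | 3 | 0 | 0 | 0 |

For the current set $W$, put $H=G-W$, $R=U\setminus W$ and
$$\Phi(W)=\sum_{v\in R}\varphi(d_H(v)).$$
Then $\Phi\ge0$ and $\Phi(\{s\})=0$.

The *price* of a vertex $v\in R$ with $d_H(v)\ge3$ is $\pi(v)=\varphi(d_H(v)-1)-\varphi(d_H(v))$. Vertices outside $R$ have price 0. Every $H$-neighbour of the set added in a step has degree at least 3 in $H$, so its price is defined. All prices are at most 3.

Take a thread step whenever (T) holds. If the thread has $t$ vertices, then $6f$ changes by $12-6t$, while $\Phi$ changes by at most $6-6t$. So $6f-\Phi$ strictly increases.

A vertex step at $x$ increases $6f$ by 6 and changes $\Phi$ by
$$c(x)=\sum_{v\in N_H(x)}\pi(v)-\varphi(d_H(x)).$$

We will show that, in case (S), we can either add one vertex with $c(x)\le6$, or add two vertices in succession while increasing $\Phi$ by 12 in total. Given this, $6f-\Phi$ is nonnegative before every thread step, so $f\geq 1$ after it. Every other step increases $f$ by one. Hence $f_i\ge1$ for all $i\ge1$, as required.

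Let $F$ be as in (S).

### Planar graphs of minimum degree 5

Fix a plane embedding of $G$, and let $x\in F$ be a neighbour of $W$. The connected set $W$ lies in one face of $H$. This face is bounded by a cycle $C$ that contains every neighbour of $W$.

No chord $xv$ of $C$ exists, since $\{x,v\}$ would then separate $H$, whereas $x$ is removable. A vertex of positive price has degree at most 4 in $H$, so it is a neighbour of $W$ and lies on $C$. Thus $x$ has at most two neighbours of positive price, and $c(x)\le6$.

### Minimum degree at least 7

In $R$, degrees 3 and 4 have price 2, degrees 5 and 6 have price 1, and larger degrees have price 0. Every vertex with $d_H\le6$ is a neighbour of $W$. Let $d=\min_{x\in F}d_H(x)$.

If $d\ge7$, take any neighbour $x\in F$ of $W$. Only the tips contribute to $c(x)$, so $c(x)\le4$.

If $d\le5$, take $x\in F$ of degree $d$. For $d=3,4,5$ respectively, $c(x)$ is at most
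$$3\cdot2-4=2,\qquad 4\cdot2-2=6,\qquad 2\cdot2+3\cdot1-1=6.$$

Finally let $d=6$, and put $L=\{x\in F:d_H(x)=6\}$. We may assume that $c(x)\ge7$ for all $x\in L$. Then every vertex of $L$ is adjacent to a tip of price 2. Such a tip has at most three neighbours in $F$. Also $c(x)\le(|L|-1)+4$, so $|L|\ge4$. Consequently there are two tips, both of price 2, and at most six edges join them to $L$.

Some $x\in L$ is therefore adjacent to only one tip. For this vertex, $7\le c(x)\le(|L|-1)+2$, so $|L|\ge6$. It follows that $|L|=6$, that each vertex of $L$ is adjacent to exactly one tip, and that each tip has three neighbours in $L$. Since $c\ge7$ on $L$, the set $L$ is a clique.

Choose $x,x'\in L$ adjacent to different tips. In the 2-connected graph $H-x$, two other vertices have the same closed neighbourhood as $x'$. After any one further vertex is deleted, one of these two can replace $x'$ on any path. So $H-x-x'$ is 2-connected.

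Add $x$ and then $x'$ to $W$. The two tips go from degree 4 to degree 3, and the other four vertices of $L$ go from degree 6 to degree 4. So $\Phi$ increases by $2\cdot2+4\cdot2=12$. ∎

### Proof of Theorem 1 from Theorem 2

We may assume that $G$ has a $k$-bowtie $(U_1,U_2)$ with centre $s$. If $G$ is cubic, then $s$ has exactly one neighbour in one of the two sets; let that set be $U_2$.

By Lemma 3(b) and Proposition 5, there are chains $(W_i)$ from $\{s\}$ to $U_1$ and $(W'_j)$ from $\{s\}$ to $U_2$ such that
$$a_i:=|W_i|-1\le2i\quad(i\ge0),\qquad b_j:=|W'_j|-1\le2j-1\quad(j\ge1).$$
Put $b_0=0$. Since $|U_1|,|U_2|\ge k$, the number $a_i$ is defined for all $i\le\lfloor(k-1)/2\rfloor$, and $b_j$ is defined for all $j\le\lfloor k/2\rfloor$.

For these indices, $\{a_i\}$ and $\{k-1-b_j\}$ are subsets of the $k$-element set $\{0,\dots,k-1\}$. Their sizes sum to
$$\lfloor(k-1)/2\rfloor+\lfloor k/2\rfloor+2=k+1.$$
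So $a_i+b_j=k-1$ for some $i$ and $j$. The set $W_i\cup W'_j$ has exactly $k$ vertices, and it is contractible by Lemma 3(c). ∎

It remains to prove Theorem 2. From now on, $G$ is an arbitrary 3-connected graph.

## 4. Graphs of large diameter

All distances are measured in $G$.

**Lemma 6.** Suppose that a set $S$ of at most four vertices separates vertices $z_1$ and $z_2$, and that both are at distance at least $2k-1$ from $S$. Then $G$ has a $k$-bowtie.

*Proof.* We first prove the following statement.

> $(*)$ Let $Z_1,Z_2$ be disjoint connected vertex sets. Let $S'$ be a smallest set outside $Z_1\cup Z_2$ that separates them. If $S'$ is at distance at least $k$ from $Z_1\cup Z_2$, then $G$ has a $k$-bowtie.

By Menger's theorem there are $|S'|\ge3$ paths from $Z_1$ to $Z_2$ whose interiors are disjoint and lie outside $Z_1\cup Z_2$. Each contains exactly one vertex of $S'$, which divides it into two halves. Set aside one of these paths, $Q$, and let $s$ be its vertex in $S'$.

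For $i=1,2$, consider the union of $G[Z_i]$ with the halves of the other paths that end in $Z_i$. Let $T_i$ be a minimal tree in this union containing $S'-s$. Both trees have leaf set $S'-s$, and they are otherwise disjoint. Since $|S'-s|\ge2$, their union $K$ is 2-connected.

The interior of $Q$ avoids $K$. It has at least $k-1$ vertices on each side of $s$, and $s$ separates these sides in $G-K$. So Lemma 3(d) proves $(*)$.

Now let $Z_i$ be the ball of radius $k-1$ about $z_i$. The set $S$ separates these balls and is at distance at least $k$ from them. If $S$ is a smallest set outside the balls that separates them, apply $(*)$.

Otherwise there is such a set $S'$ of size 3. It is at distance at least $k$ from $z_1$ and $z_2$. By 3-connectivity, it is a smallest set separating these two vertices. Apply $(*)$ to $\{z_1\}$ and $\{z_2\}$. ∎

The next proof uses the classical device of maximising a 2-connected subgraph in a complement, as in Thomassen and Toft [9].

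**Lemma 7.** If $G$ has diameter at least $18k$, then $G$ has a $k$-bowtie.

*Proof.* Take three internally disjoint paths between two vertices at distance at least $18k$. Two of them form a cycle $K_0$. Let $a$ and $b$ be the first and last inner vertices of the third. Then $\operatorname{dist}(a,b)\ge18k-2$.

Choose a 2-connected subgraph $K\supseteq K_0$, with as many vertices as possible, such that $G-K$ contains an $a$–$b$ path $Q$. List the vertices that lie on every $a$–$b$ path of $G-K$, in their order along $Q$. The list begins with $a$ and ends with $b$.

If some listed vertex is at distance at least $k-1$ from both $a$ and $b$, Lemma 3(d) applies. Otherwise there are consecutive listed vertices $u,v$, in this order, with $\operatorname{dist}(a,u)\le k-2$ and $\operatorname{dist}(v,b)\le k-2$. Then $\operatorname{dist}(u,v)>16k$.

Since $u$ and $v$ are consecutive, no vertex separates them in $G-K$. So $G-K$ contains internally disjoint $u$–$v$ paths $Q_1,Q_2$. Let $I$ be the set of their inner vertices. A component of $G-K-\{u,v\}$ that meets $I$ avoids the subpaths $aQu$ and $vQb$. Otherwise some $a$–$b$ path in $G-K$ would avoid $u$ or $v$.

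Suppose that $G-\{u,v\}$ has three disjoint paths from $I$ to $K$, each meeting $I\cup K$ only in its ends. Two of them start on the same path, say $Q_1$. Together with the segment of $Q_1$ between their starting vertices, they form a $K$-ear. This ear avoids $aQu\cup Q_2\cup vQb$, which contradicts the maximality of $K$.

By Menger's theorem, there is therefore a set $S\supseteq\{u,v\}$ of at most four vertices that meets every $I$–$K$ path in $G$.

For any fixed vertex $w$, the vertices within distance $2k-2$ of $S$ have at most $4(4k-3)<16k$ different distances from $w$. Each of $Q_1$ and $K_0$ is connected and contains two vertices at distance more than $16k$. So there are $z_1\in Q_1$ and $z_2\in K_0$ at distance at least $2k-1$ from $S$. Since $z_1\in I$ and $z_2\in K$, the set $S$ separates them. Apply Lemma 6. ∎

## 5. Graphs with a vertex of large degree

**Lemma 8.** If $G$ has a vertex $s$ of degree at least $40k^32^k$, then $G$ has a contractible set of size $k$ or a $k$-bowtie.

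*Proof.* Start with $\{s\}$ and add one vertex at a time, keeping the set contractible. We are done if we reach size $k$. Otherwise we obtain a contractible set $T\ni s$ with $|T|<k$, such that no neighbour of $T$ is removable in $H=G-T$.

A *system of size $j$* consists of

- a 2-connected subgraph $K$ of $H$ with $|E(K)|-|V(K)|\le2j$, and
- $j$ distinct threads $P_1,\dots,P_j$ of $H$, each of which is a component of $H-K$.

Each $P_i$ is the interior of a $K$-ear. Let $K^+$ be the union of $K$ and these ears. Any cycle of $H$ gives a system of size 0. Put $J=k2^k$.

**Case 1: there is a system of size $J$.**

Every thread has a neighbour in $T$, and $T$ has at most $2^{k-1}$ subsets. So we may assume that $P_1,\dots,P_{2k}$ have the same nonempty set $T'$ of neighbours in $T$. Choose $s'\in T'$.

The subgraph $K'$ induced by $K\cup P_1\cup P_2\cup(T'-s')$ is 2-connected. The threads $P_3,\dots,P_{2k}$ are components of $G-K'-s'$, and each is adjacent to $s'$. By Lemma 3(a) and (b), their union with $s'$ is contractible. Dividing them into two groups of $k-1$ threads gives a $k$-bowtie.

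**Case 2: for some $j<J$ there is a system of size $j$ but none of size $j+1$.**

*Step 1. Every system of size $j$ satisfies $N_G(T)\subseteq K^+$.*

Suppose not. Then the component $U$ of $G-K^+$ containing $T$ is contractible and larger than $T$. Apply Lemma 4 to $T\subsetneq U$. Outcome (S) is excluded by the choice of $T$. So $H$ has a thread $P$, disjoint from $K^+$, such that $H-P$ is 2-connected.

The two $H$-neighbours of $P$ lie in no $P_i$. By adding at most two ears in $H-P$, one after the other, we can enlarge $K$ so that it contains both neighbours. These ears avoid every $P_i$, because the $P_i$ are components of $H-K$. This gives a system of size $j+1$, a contradiction.

*Step 2. A path containing many neighbours of $s$.*

Fix a system of size $j$. Let $B$ be the set of vertices of degree at least 3 in $K^+$. If $K^+$ is a cycle, let $B$ instead consist of any one of its vertices. Since $|E(K^+)|-|V(K^+)|\le3j$, we have $|B|\le6J$, and $K^+-B$ consists of at most $9J$ paths.

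By Step 1, all but at most $k-2$ neighbours of $s$ lie in $K^+$. Moreover,
$$d_G(s)\ge40k^2J\ge36k^2J+6J+k.$$
So one of these paths, $Y$, contains neighbours $y_0,y_1,\dots,y_{4k^2}$ of $s$, in this order. Put
$$H'=H-\bigl(V(K^+)\setminus V(Y)\bigr).$$

*Step 3. For each $i$, no path of $H'-y_i$ joins the two sides of $Y-y_i$.*

If $Y$ is one of the threads, then it is a component of $H'$, and the assertion is clear. Otherwise $Y$ lies in $K$ and contains no neighbour of a thread of the system.

Suppose that such a path exists, and take a shortest one. It meets $K^+$ only in its ends. In $K$, replace the segment of $Y$ between these ends by this path. The replacement preserves 2-connectivity and the value of $|E(K)|-|V(K)|$. It gives a system of size $j$ that misses $y_i$, contrary to Step 1.

*Step 4. The bowtie.*

Put $x_\ell=y_{2k\ell}$ for $0\le\ell\le2k$. For $1\le\ell\le2k$, let $Y_\ell$ be the part of $Y$ strictly between $x_{\ell-1}$ and $x_\ell$. Let $M_\ell$ be the component of $H'-\{x_0,\dots,x_{2k}\}$ containing $Y_\ell$. By Step 3, $M_\ell\cap Y=Y_\ell$. In particular, the sets $M_\ell$ are pairwise disjoint.

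For each $w\in T-s$ that is adjacent to at most two of these sets, discard the sets adjacent to $w$. At most $2(k-2)$ sets are discarded, so some $M_\ell$ remains.

Obtain a 2-connected graph $K'$ from $K^+$ by deleting $Y_\ell$ and adding the path $x_{\ell-1}sx_\ell$. Every $w\in T-s$ adjacent to $M_\ell$ is also adjacent to two other sets $M_p$ and $M_q$. So $w$ lies on a $K'$-ear contained in $M_p\cup\{w\}\cup M_q$. The union $K''$ of $K'$ and one such ear for each $w$ is 2-connected.

The graph $K''$ avoids $M_\ell$ and contains $N_G(M_\ell)$. Hence $M_\ell$ is a component of $G-K''$. The vertex $y_{2k\ell-k}$ has at least $k-1$ vertices of $Y_\ell$ on each side, and by Step 3 it separates these sides in $M_\ell$. Lemma 3(d) gives a $k$-bowtie. ∎

**Proof of Theorem 2.** A graph with maximum degree less than $40k^32^k$ and diameter less than $18k$ has fewer than $n_k$ vertices. So Lemma 7 or Lemma 8 applies. ∎

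This also completes the proof of Theorem 1.

## 6. What remains

The hypotheses 1–3 of Theorem 1 are needed only for Proposition 5. That proposition fails for general graphs of minimum degree $\delta\in\{3,4,5\}$, as the following example shows.

Form a *string* from $r\ge3$ copies of $K_\delta-e$, joined in a row by edges between the ends of the missing edges. Take $\delta$ strings. Join their first vertices to a new vertex $u$ and their last vertices to a new vertex $v$. Add a vertex $s$ adjacent to everything. The resulting graph is 3-connected and has minimum degree $\delta$.

Let $U$ consist of $s$ and one string. Then $U$ is contractible and $|U|=\delta r+1$. A proper contractible subset of $U$ containing $s$ must leave a $u$–$v$ path through that string, so it has at most $(\delta-3)r+1$ vertices. Every chain from $\{s\}$ to $U$ therefore has $m\le(\delta-3)r+1$ steps, and $|U|>2m+1$.

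So the constant 7 in Proposition 5 is within one of best possible. These graphs are not counterexamples to the conjecture, but they show that the remaining cases need more than a chain from an arbitrary root.
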